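\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{Trapped surfaces of given area in $n$-dimensional gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a collapsing spherical cloud of dust, perfect fluid or viscous fluid in $n\ge4$ dimensions, and ask how early a closed trapped surface of given area can occur. No symmetry is imposed on the surface. It is known that no such surface precedes a certain slice $\Sigma$ of constant Kodama time. We prove that a weakly trapped surface which comes within Kodama time $\epsilon$ of $\Sigma$ has area at least $\exp[(I^2-o(1))/\epsilon]$, where $I$ is an explicit integral of the mass inflow along $\Sigma$. The power of $\epsilon$ is sharp: through every point of the cloud at Kodama time $\epsilon$ we construct an immersed trapped sphere of area at most $\exp[C\epsilon^{-1}\log(1/\epsilon)]$. Surfaces of area $A$ therefore approach the boundary of the trapped region only to a distance $(\log A)^{-1+o(1)}$, and marginally trapped tubes of bounded area stay a definite distance away from it.
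\end{abstract}

\section{INTRODUCTION}

A closed trapped surface is the basic sign that gravitational collapse has become irreversible \cite{Penrose}. The events through which such surfaces pass form the trapped region, whose boundary has been proposed as the horizon of an evolving black hole \cite{Hayward}. In practice one usually follows a marginally trapped tube (MTT) instead. This is a hypersurface foliated by closed surfaces with null expansions $\theta_{(\ell)}=0$ and $\theta_{(n)}<0$. A spacelike MTT is called a dynamical horizon \cite{AK}.

Chatterjee, Jaryal and Kumar \cite{CJK} traced the spherical MTT in $n$ dimensions for a range of dust, perfect fluid and viscous profiles, and used it to locate the trapped region. As they point out, this accounts only for round spheres, and the true trapped region is larger.

Less is known about nonspherical surfaces. If only the outer expansion is constrained, they reach the event horizon in Vaidya spacetimes \cite{Eardley,BenDov}. If both expansions are negative they do not. Bengtsson and Senovilla \cite{BS} showed that a hypersurface $\Sigma$ orthogonal to the Kodama vector \cite{Kodama} is then a past barrier, and Dotti has developed such barriers in any dimension and codimension \cite{Dotti}. The explicit surfaces of \cite{ABS,BJS} stop short of $\Sigma$. Since no trapped surface can touch $\Sigma$, it has been argued that the boundary lies strictly later \cite{Sen,ABS}. None of these barriers depends on the size of the surface.

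In this paper we show that the area decides how close to $\Sigma$ a trapped surface can come. The results hold for every $n\ge4$ and for the energy-momentum tensor of \cite{CJK}, with no restriction to particular profiles. (i) We prove an exponential lower bound on the area, with an explicit constant. This gives a barrier strictly later than $\Sigma$ for each value of the area. (ii) We construct immersed trapped spheres whose area has the same exponent, up to a logarithm. (iii) We deduce that no MTT of bounded area approaches the boundary of the trapped region.

The lower bound combines the classical length--area method \cite{Ahlfors} with the Alexandrov--Bakelman--Pucci argument for submanifolds, due to Brendle \cite{Brendle} and adapted to Minkowski space in \cite{TW}. The construction advances by small discs tangent to spheres, an idea that comes from bounded minimal surfaces and minimal hulls \cite{Nad,DF}. Its pieces are joined by catenoidal necks, as in doubling constructions \cite{KY}.

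Section \ref{sec2} sets up the field equations and states the theorem. Sections \ref{sec3} and \ref{sec4} prove the lower and upper bounds. Section \ref{sec5} draws the consequences and works out homogeneous dust. Section \ref{sec6} discusses what remains open. The gluing of necks is carried out in the Appendix.

\section{FIELD EQUATIONS AND THE KODAMA BARRIER}\label{sec2}

Put $d=n-2\ge2$ and $8\pi G=1$. In the cloud $0\le r\le r_b$, the metric and the matter are
\begin{align}
ds^2&=-e^{2\alpha}dt^2+e^{2\beta}dr^2+R^2d\Omega_d^2,\\
T_{\mu\nu}&=(\rho+p_t)u_\mu u_\nu+p_tg_{\mu\nu}+(p_r-p_t)X_\mu X_\nu-2\eta\sigma_{\mu\nu}-\zeta\theta h_{\mu\nu},
\end{align}
where $u=e^{-\alpha}\partial_t$ and $X=e^{-\beta}\partial_r$. Let $P=T_{\mu\nu}X^\mu X^\nu$ be the total radial stress, including the viscous terms. Write $U=e^{-\alpha}\dot R$ and $E=e^{-\beta}R'$. We need only the equations for the mass function \cite{CJK}:
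\begin{equation}\label{mass}
E^2-U^2=1-\frac{F}{R^{d-1}},\qquad F'=\frac2d\,\rho R^dR',\qquad \dot F=-\frac2d\,PR^d\dot R .
\end{equation}

The Kodama vector $Eu-UX$ is orthogonal to $\nabla R=-Uu+EX$. The \emph{Kodama slices} are the spherically symmetric hypersurfaces tangent to $\nabla R$, that is, the solutions of $dt/dr=-e^{\beta-\alpha}U/E$. We make three assumptions.
\begin{itemize}
\item[(A1)] The cloud is smooth up to its surface, has a regular centre, and has $R'>0$. It is joined without a surface layer to an exterior which is part of the ingoing Eddington--Finkelstein chart of the Schwarzschild solution. The metric is thus $C^1$ and piecewise smooth. The surface crosses the horizon radius $R_H$ at a sphere $q$.
\item[(A2)] The Kodama slice $\Sigma$ that ends at $q$ reaches the regular centre. We have $E^2>U^2$ on $\Sigma\setminus q$ and in the part of the cloud before $\Sigma$.
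\item[(A3)] We have $U\le0$ and $\rho+P\ge0$ before $\Sigma$ and near $\Sigma$.
\end{itemize}
These describe a collapsing cloud which obeys the radial null energy condition and has no horizon or singularity before $\Sigma$.

Label the slices near $\Sigma$ by the proper time $\tau$ at which they meet the centre, with $\tau=0$ on $\Sigma$. Since $U/r$ is smooth, $\tau$ is a smooth function of $(t,r^2)$ with $u(\tau)>0$, up to and including $q$. Where $\Gamma^2:=E^2-U^2$ is positive,
\begin{equation}\label{polar}
ds^2=-N^2d\tau^2+\Gamma^{-2}dR^2+R^2d\Omega_d^2,\qquad \partial_\tau=\frac N\Gamma(Eu-UX),\qquad u(\tau)=\frac{E}{N\Gamma}.
\end{equation}
A computation of the Christoffel symbols, together with \eqref{mass}, gives
\begin{gather}
\Hess\tau=-w\,dR^2-2(\partial_R\log N)\,dR\,d\tau-(\partial_\tau\log N)\,d\tau^2,\label{hess}\\
w=\frac{\partial_\tau\Gamma^{-2}}{2N^2}=\frac{R(\rho+P)|U|\,u(\tau)}{d\,\Gamma^4}\ge0 .\nonumber
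\end{gather}
The constant in our lower bound is the following integral along $\Sigma$:
\begin{equation}\label{I}
I(R_0)=\int_{R_0}^{R_H}\sqrt w\,dR=\int_{r_0}^{r_b}\left[\frac{R(\rho+P)|U|\,u(\tau)}{d}\right]^{1/2}\frac{e^\beta}{E}\,dr .
\end{equation}
Here $r_0$ labels the sphere of radius $R_0$ on $\Sigma$. The second form shows that $I$ is finite.

A \emph{surface} $S$ will mean a closed immersed spacelike $C^2$ submanifold of dimension $d$. We write $D$ and $\Delta$ for its gradient and Laplacian. Its mean curvature vector $H$ is defined by
\[
\Delta\varphi=\tr_S\Hess\varphi+d\varphi(H).
\]
The surface is \emph{trapped} if both future null expansions are negative, which means that $H$ is past timelike. It is \emph{weakly trapped} if both are nonpositive. Every leaf of an MTT is weakly trapped.

On a compact region where \eqref{polar} holds, put $\mu=N^2e^{-k\tau}$ with $k\ge1+\sup\partial_\tau\log N$, and let $L\varphi=\mu^{-1}\dv(\mu D\varphi)$. The weight cancels the mixed term in \eqref{hess}. A weakly trapped surface therefore satisfies
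\begin{equation}\label{key}
L\tau\le-w|DR|^2-|D\tau|^2-|d\tau(H)| .
\end{equation}
This contains the barrier of \cite{BS}, which we recall in the present setting.

\begin{lemma}\label{barrier}
Let $W$ be the union of the cloud before $\Sigma$ and the exterior region $R>R_H$. No weakly trapped surface meets $W$.
\end{lemma}

\begin{proof}
Label the Kodama slices of $W$ by the Schwarzschild time $t_S$ that they have in the exterior. This function is $C^1$ and piecewise smooth, and it tends to $+\infty$ at $\partial W$. Its sublevel sets in $S$ are therefore compact. On each of them \eqref{key} holds almost everywhere, with $t_S$ in place of $\tau$ and a Lipschitz weight.

Multiply by $\mu(c-t_S)_+$ and integrate, for arbitrary $c$. This gives $Dt_S=0$ and $dt_S(H)=0$ on $S\cap W$. If $S$ meets $W$, one of its components thus lies in a single slice and has $H=0$. At a maximum of $R$ on that component, $\Delta R=d\,\Gamma^2/R>0$, which is impossible.
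\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge4$ and assume (A1)--(A3).
\begin{itemize}
\item[(a)] Let $0\le R_0<R_H$ and $0<J<I(R_0)$. For all sufficiently small $\epsilon>0$, every weakly trapped surface that meets the layer $\{0\le\tau\le\epsilon,\ R\le R_0\}$ has area at least $\exp(J^2/\epsilon)$.
\item[(b)] There is a constant $C$ such that, for all sufficiently small $\epsilon>0$, every point of the cloud with $\tau=\epsilon$ lies on a smooth immersed trapped sphere of area at most $\exp[C\epsilon^{-1}\log(1/\epsilon)]$.
\end{itemize}
\end{theorem}

Below, $c$ and $C$ denote positive constants that do not depend on $\epsilon$ or on the surface.

\section{LOWER BOUND ON THE AREA}\label{sec3}

We prove part (a). Choose $R_0<R_0'<R_1<R_2<R_H$ and a small $\tau_1>0$. Let $y\in\mathbb R^{d+1}$ be Cartesian coordinates with $|y|=R$. Then $(\tau,y)$ is a smooth chart on $\mathcal D=\{|\tau|\le2\tau_1,\ R\le R_2\}$. Define
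\[
\Phi(R)=\int_{R_0'}^{R}\ \min_{0\le\tau\le\tau_1}\sqrt w\;dR\quad\text{for }R\ge R_0',\qquad \Phi(R)=0\quad\text{for }R\le R_0'.
\]
We make the choices so that $J_1:=\Phi(R_1)>J$.

Let $S$ be weakly trapped, of area $A$, and let $p\in S$ lie in the layer. By Lemma \ref{barrier}, $\tau\ge0$ on $S\cap\mathcal D$. Put $\Omega=S\cap\{\tau<\tau_1,\ R<R_1\}$.

The spatial metric in \eqref{polar} equals $g+N^2d\tau^2$. Taking its trace over $S$ gives
\begin{equation}\label{tilt}
c\le|Dy|^2\le C(1+|D\tau|^2).
\end{equation}
In the same way, $|Dy|^2+|D\tau|^2\le C(1+|D\varphi|^2)$ for any function $\varphi$ with timelike gradient on $\mathcal D$. Since $H$ is causal or zero, all its components are bounded by $C|d\tau(H)|$.

\subsection{An energy bound and a Poincar\'e inequality}

We first show that
\begin{equation}\label{energy}
\int_\Omega|DR|^2\le CA .
\end{equation}
Choose a smooth nondecreasing function $\psi(R)$ which vanishes for $R\le R_1$ and is positive at $R_2$. Take its slope so small that $\varphi=\tau+\psi$ has timelike gradient. After decreasing $\tau_1$ we may assume that $\psi(R_2)>2\tau_1$.

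Since $d\varphi(H)\le0$, we have $\Delta\varphi\le C(1+|D\varphi|^2)$. For large $k'$ the function $v=e^{-k'\varphi}$ then satisfies $\Delta v\ge-C$. Multiply by $(v-e^{-2k'\tau_1})_+$, which vanishes on $S\cap\partial\mathcal D$, and integrate. The result is $\int_{\varphi<2\tau_1}|Dv|^2\le CA$. On $\Omega$ we have $\varphi=\tau$, so \eqref{energy} follows from \eqref{tilt}.

Next we show that
\begin{equation}\label{poincare}
\int_\Omega\mu|Df|^2\ge c\int_\Omega f^2\qquad\text{for all }f\in H^1_0(\Omega).
\end{equation}
Restricted to a slice,
\[
\Hess(R^2)=(2+2R\,\partial_R\log\Gamma)\,dR^2+2\Gamma^2R^2d\Omega_d^2 .
\]
Both $\partial_R\log\Gamma$ and $\partial_R\log\mu$ are $O(R)$. For $\Psi=e^{k'R^2}$ with $k'$ large, it follows that
\[
L\Psi\ge c|Dy|^2-C|Dy||D\tau|-C|D\tau|^2-C|d\tau(H)|\ge c-C|D\tau|^2-C|d\tau(H)| .
\]
By \eqref{key}, suitable constants $C_1,C_2$ make $G=C_1+C_2\tau-\Psi$ a bounded positive function with $LG\le-c$. The identity
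\[
\int\mu|Df|^2=\int\mu G^2|D(f/G)|^2-\int\mu f^2\,LG/G
\]
gives \eqref{poincare}.

\subsection{The area near the point $p$}

Let $y_0=y(p)$ and
\[
K=S\cap\{\tau\le\epsilon+\epsilon^2,\ |y-y_0|\le2\sqrt\epsilon\}.
\]
For small $\epsilon$ this is a compact subset of $\Omega$ on which $\Phi=0$. We claim that its area satisfies
\begin{equation}\label{abp}
|K|\ge c\,\epsilon^d .
\end{equation}

For $\xi\in\mathbb R^{d+1}$ with $|\xi|<\epsilon$, let $\varphi_\xi=\tau+|y-y_0-\xi|^2$. Its value at $p$ is at most $\epsilon+\epsilon^2$. Since $\tau\ge0$, its minimum over $S\cap\mathcal D$ is attained in $K$.

At a minimum point, the covector $d\varphi_\xi=d\tau+O(\sqrt\epsilon)$ is timelike and annihilates the tangent plane. So $y$ is an immersion there, and the induced metric is comparable with $|dy|^2$. The intrinsic Hessian $D^2\varphi_\xi$ is nonnegative. Its trace is at most $C$, because $d\varphi_\xi(H)\le0$. Hence its determinant is at most $C$.

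For a fixed $x\in S$ near such a point, the vectors $\xi$ for which $x$ is critical form a line normal to $dy(T_xS)$. Consider the map from this bundle of lines to $\xi$-space. Differentiating the equation $D\varphi_\xi(x)=0$ shows that its Jacobian is $\det(\frac12D^2\varphi_\xi)$, computed with the metric $|dy|^2$. The minimum points cover the ball $|\xi|<\epsilon$, and each line meets this ball in length at most $2\epsilon$. The area formula gives $\epsilon^{d+1}\le C\epsilon|K|$, which is \eqref{abp}.

\subsection{The capacity argument}

Let $f$ be the equilibrium potential of $K$ in $\Omega$. It minimizes $\int\mu|Df|^2$ among functions in $H^1_0(\Omega)$ equal to $1$ on $K$, and we extend it by zero. Call the minimum $\mathcal C$. By \eqref{poincare} and \eqref{abp},
\begin{equation}\label{cap}
\mathcal C\ge c\,\epsilon^d .
\end{equation}

We use the standard properties of $f$. It satisfies $0\le f\le1$. There are positive measures $\omega_1$ on $K$ and $\omega_0$ on $\partial\Omega$, each of mass $\mathcal C$, such that for every Lipschitz function $\varphi$
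\begin{equation}\label{green}
\int\mu\,Df\cdot D\varphi=\int\varphi\,d\omega_1-\int\varphi\,d\omega_0 .
\end{equation}
For Lipschitz $h$, the function $h(f)-h(0)-(h(1)-h(0))f$ is an admissible variation. Hence $\int\mu h'(f)|Df|^2=\mathcal C\,(h(1)-h(0))$. In particular, for $0<f_0<1$,
\begin{equation}\label{levels}
\int_{f>f_0}\mu\frac{|Df|^2}{f}=\mathcal C\log\frac1{f_0},\qquad \int_{f\le f_0}\mu|Df|^2=\mathcal Cf_0 .
\end{equation}

Multiply \eqref{key} by $\mu f$, integrate, and apply \eqref{green} with $\varphi=\tau$. Since $|D\Phi|^2\le w|DR|^2$ on $\Omega$, we obtain
\begin{equation}\label{budget}
\int\mu f|D\Phi|^2+\int\tau\,d\omega_0\le(\epsilon+\epsilon^2)\,\mathcal C .
\end{equation}
So the part of $\partial\Omega$ where $\tau=\tau_1$ carries $\omega_0$-mass at most $2\epsilon\,\mathcal C/\tau_1$. On the rest of $\partial\Omega$ we have $R=R_1$ and $\Phi=J_1$. Equation \eqref{green} with $\varphi=\Phi$ now gives
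\[
J_1(1-C\epsilon)\,\mathcal C\le\int\mu|Df||D\Phi| .
\]

Split the integral at $f=f_0$ and apply the Cauchy--Schwarz inequality to each part. For $f>f_0$ use \eqref{levels} and \eqref{budget}. For $f\le f_0$ use \eqref{levels} and \eqref{energy}. Dividing by $\mathcal C$,
\[
J_1(1-C\epsilon)\le\left[(\epsilon+\epsilon^2)\log\frac1{f_0}\right]^{1/2}+C\left[\frac{f_0A}{\mathcal C}\right]^{1/2}.
\]
Take $f_0=\epsilon^{d+2}/A$, which is less than $1$ by \eqref{abp}. By \eqref{cap} the last term is at most $C\epsilon$. Therefore
\begin{equation}
A\ge c\,\epsilon^{\,n}\exp(J_1^2/\epsilon).
\end{equation}
Since $J_1>J$, this proves part (a). \qed

\section{TRAPPED SPHERES NEAR THE BARRIER}\label{sec4}

We prove part (b). Cover a compact neighbourhood of $\Sigma$ in the cloud by the chart consisting of $t$ and Cartesian coordinates of radius $r$. Norms and distances refer to this chart. Define the \emph{margin} of a vector $Y$ by
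\[
m(Y)=\min\{g(Y,k):\ k\text{ null},\ dt(k)=1\}.
\]
It is Lipschitz and superadditive in $Y$. It is positive exactly when $Y$ is past timelike. So a surface is trapped exactly when $m(H)>0$.

Let $\Lambda$ be large. A piece of surface is \emph{$\Lambda$-regular} if its tangent planes lie within a fixed small angle of the slices $t=\mathrm{const}$, and its Euclidean second fundamental form in the chart is at most $\Lambda$. An \emph{anchor} at a point $x$ is a smooth immersed trapped sphere through $x$ which, within intrinsic distance $1/\Lambda$ of $x$, is $\Lambda$-regular and has $m(H)\ge1/\Lambda$.

The next proposition, proved in the Appendix, repairs the untrapped part of a sphere by attaching anchors to it.

\begin{proposition}\label{glue}
Let $\Lambda$ be sufficiently large. Let $Z$ be a smooth $\Lambda$-regular sphere of area at most $1$, and let $B\subset Z$ be a closed set outside which $m(H)\ge1/\Lambda$. Suppose that every point within distance $1/\Lambda$ of $B$ has an anchor of area at most $A$, where $A\ge1$. Then there is a smooth immersed trapped sphere of area at most $\Lambda^{9d^2}A$ which contains the part of $Z$ at distance more than $1/\Lambda$ from $B$.
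\end{proposition}

\subsection{A flattened sphere}

Fix a smooth convex body in $\{(v,z)\in\mathbb R^d\times\mathbb R:|v|\le3,\ 0\le z\le1\}$ whose boundary over $|v|\le2$ consists of the two discs $z=0$ and $z=1$. At a point $x$ take an orthonormal frame $(u,X,e_i)$ with the $e_i$ tangent to the round sphere. At the centre, $X$ is any unit vector orthogonal to $u$.

For small $\ell$, let $Z_x$ be the image of the boundary of the body under
\[
(v,z)\mapsto\exp_x\!\big(\ell v^ie_i+\ell^4zX-k_0\ell^4|v|^2u\big).
\]
It passes through $x$, and it is $\Lambda$-regular for $\Lambda=\ell^{-8}$. Let $B$ be its rim $|v|\ge2$.

The reflection $e_i\mapsto-e_i$ extends to an isometry that fixes $u$ and $X$ at $x$. The mean curvature of the geodesic disc $\exp_x(\ell v^ie_i)$ vanishes at $x$, and its normal components are even in $v$. It is therefore $O(\ell^2)$.

The two faces of $Z_x$ are displacements of this disc with Laplacian $-2dk_0\ell^2u$. Apply formula \eqref{pert} of the Appendix in normal coordinates, with a curvature bound of order one. On the faces it gives
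\[
m(H)\ge(ck_0-C)\ell^2-O(\ell^3).
\]
Fix $k_0$ so large that $m(H)\ge\ell^2$ there.

For a spherically symmetric function $\varphi$, the Hessian along the round spheres is $g(\nabla R,\nabla\varphi)/R$ times the metric. This factor vanishes for $\varphi=\tau$. For $\varphi=r^2$ it equals $2re^{-\beta}E/R\ge c$. Cubic terms in $v$ vanish by the reflection symmetry. Hence, within distance $1/\Lambda$ of $B$,
\begin{equation}\label{step}
c_*\ell^2\le r^2-r(x)^2\le C_*\ell^2,\qquad|\tau-\tau(x)|\le C_*\ell^4 .
\end{equation}
The constants are uniform up to the centre and up to $q$. So the rim lies a distance of order $\ell^2$ further out than $x$, while its Kodama time differs only at order $\ell^4$.

\subsection{Iteration}

On the surface of the cloud $F$ is constant, and $R$ decreases at a nonzero rate at $q$. Near $q$, for $\tau\ge0$, equation \eqref{mass} gives
\[
E^2-U^2\le-c\tau+C(r_b^2-r^2).
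\]
A round sphere has $H=(d/R)(Uu-EX)$. So for a small constant $c_0$, the round spheres with $|\tau-\epsilon|\le\epsilon/2$ and $r^2\ge r_b^2-c_0\epsilon$ have $m(H)\ge c\epsilon$.

Put $\ell^2=c_0'\epsilon$, where $c_0'$ is small, and define
\[
\mathcal U_j=\Big\{|\tau-\epsilon|\le\tfrac12\epsilon-jC_*\ell^4,\quad r_b^2-c_0\epsilon-jc_*\ell^2\le r^2\le r_b^2-\tfrac12c_0\epsilon\Big\}.
\]
We claim that every point of $\mathcal U_j$ has an anchor of area at most $A_0\Lambda^{9d^2j}$, for a constant $A_0\ge1$. For $j=0$ the round spheres serve.

Let $x\in\mathcal U_{j+1}\setminus\mathcal U_j$. If $C_*c_0'\le c_0/2$, then \eqref{step} places the $1/\Lambda$-neighbourhood of the rim of $Z_x$ inside $\mathcal U_j$. Proposition \ref{glue} gives a trapped sphere of the claimed area. It agrees with $Z_x$ near $x$, so it is an anchor at $x$ with the same $\Lambda$. This proves the claim.

The centre is reached after $j\le C/\ell^2$ steps. At that stage $jC_*\ell^4\le\epsilon/2$, if $c_0'$ is small enough. Thus every point of the cloud with $\tau=\epsilon$ lies either in $\mathcal U_j$ or on a trapped round sphere. Finally,
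\[
\log\big(A_0\Lambda^{9d^2j}\big)\le C\epsilon^{-1}\log(1/\epsilon).
\]
This proves part (b). \qed

\section{DUST, PERFECT FLUIDS AND VISCOUS MATTER}\label{sec5}

The matter enters \eqref{I} through $\rho+P$. This equals $\rho$ for dust and $\rho+p$ for a perfect fluid. For a viscous fluid it equals $\rho+p_r-2\eta\sigma^1{}_1-\zeta\theta$. The tangential stress does not appear. In every case $I(R_0)>0$ provided that $(\rho+P)U$ is nonzero somewhere on $\Sigma$ outside $R_0$.

Let $\tau_A(R_0)$ be the infimum of the Kodama times at which trapped surfaces of area at most $A$ enter $R\le R_0$.

\begin{corollary}
Suppose that $I(R_0)>0$. Then, as $A\to\infty$,
\begin{equation}
\frac{I(R_0)^2-o(1)}{\log A}\le\tau_A(R_0)\le\frac{C\log\log A}{\log A}.
\end{equation}
Moreover, for each $A$ there is a layer $\{0<\tau\le\epsilon,\ R\le R_0\}$ which is filled by trapped surfaces, but which no MTT with leaves of area at most $A$ can enter.
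\end{corollary}

\begin{proof}
For the lower bound, apply part (a) with $\epsilon$ just below $J^2/\log A$. For the upper bound, apply part (b) with $\epsilon$ a large multiple of $\log\log A/\log A$. The last statement follows from both parts, because the leaves of an MTT are weakly trapped.
\end{proof}

The area increases along a dynamical horizon \cite{AK}. The corollary therefore applies to all dynamical horizons, spherical or not, whose final area is at most $A$.

\subsubsection*{Example}

Consider marginally bound homogeneous dust. Let $\nu=2/(n-1)$, and let $T$ be the proper time left before the singularity. Then
\[
R=rT^\nu,\qquad E=1,\qquad |U|=\nu R/T,\qquad \rho=d\nu/T^2 .
\]
The Kodama slice that meets the centre at $T=T_c$ is
\[
T^{2-2\nu}\Big(1+\frac{1-\nu}{\nu}\,U^2\Big)=T_c^{2-2\nu},\qquad\text{and on it}\quad u(\tau)=(T/T_c)^{1-2\nu}.
\]
At $q$ we have $|U|=1$ and $T=T_q=\nu R_H$. So $\Sigma$ has
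\[
T_c=\nu^{(n-5)/(2n-6)}R_H ,
\]
and (A1)--(A3) hold. Along $\Sigma$ we have $e^\beta dr=-dT/|U|$, and \eqref{I} becomes $T_c^{\nu-1/2}\int T^{-\nu}dT$. Integrating from $T_q$ to $T_c$,
\begin{equation}
I(0)^2=\frac{T_c}{(1+\sqrt\nu\,)^2}.
\end{equation}

In four dimensions, $T_c=\sqrt{3/2}\,R_H$ and $I(0)^2\approx0.371\,R_H$. The spherical MTT reaches the centre only at the singularity. Trapped surfaces reach it at every time slightly later than $\Sigma$. If they do so a proper time $\epsilon$ after $\Sigma$, their area satisfies $\log A\ge0.37\,R_H/\epsilon$ for small $\epsilon$.

\section{DISCUSSION}\label{sec6}

We have determined, up to a logarithm in the exponent, the least area of a trapped surface through a point near the boundary of the trapped region. This clarifies the gap after $\Sigma$ that was argued for in \cite{Sen,ABS}. A gap exists for every bound on the area, for embedded and immersed surfaces alike. For immersed surfaces it closes as the bound is removed. The exponential growth also indicates why explicit surfaces of moderate size, such as those of \cite{ABS,BJS}, stop at a visible distance from $\Sigma$.

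Some questions are not settled here. The factor $\log(1/\epsilon)$ separates our two bounds, so we have not shown that the constant $I^2$ is optimal. The spheres of part (b) may intersect themselves, and we prove no upper bound for embedded surfaces. Finally, (A2) assumes that the centre is regular up to $\Sigma$. Our results therefore do not decide whether a later central singularity is locally visible.

\section{APPENDIX}

\subsection{Mean curvature of a displaced surface}

At a point of a $\Lambda$-regular surface choose an orthonormal frame $(V,X,e_i)$. Here $V$ is the normalized normal projection of $u$, $X$ now denotes a unit spacelike normal, and the $e_i$ are tangent. Parametrize the surface as a graph $x_0(y)$ over the corresponding linear coordinates $y\in\mathbb R^d$, with $|y|\le\varrho\ll1/\Lambda$.

Displace it by a field $\xi(y)$ with values in the span of $V$ and $X$, where $|\xi|\le\varrho$ and $|\partial\xi|$ is small. The mean curvature of $x=x_0+\xi$ is the normal part of $\gamma^{ij}(\partial_i\partial_jx^\mu+\Gamma^\mu_{\nu\lambda}\partial_ix^\nu\partial_jx^\lambda)$, where $\gamma_{ij}$ is the induced metric.

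The terms without $\partial^2\xi$ differ from the old mean curvature $H_0$ by $O(\Lambda|\partial\xi|+\Lambda|\xi|)$. The inverse metric and the normal projection differ from those of $x_0$ at $y=0$ by $O(|\partial\xi|+\Lambda\varrho)$. Hence
\begin{equation}\label{pert}
m(H)\ge m(H_0)+m(\Delta\xi)-C\big[(|\partial\xi|+\Lambda\varrho)|\partial^2\xi|+\Lambda(|\partial\xi|+|\xi|)\big],
\end{equation}
where $\Delta$ is now the flat Laplacian in $y$.

The same estimate holds for a sum of such fields with centres at distance $O(\varrho)$ from one another. Each field is then differentiated in its own coordinates, and the norms are summed. For a plane in Minkowski space, \eqref{pert} holds with $H_0=0$ and $\Lambda=0$.

If $\xi$ depends only on $s=|y|$, write $\xi'=s^{1-d}f(s)$ and call $f$ the \emph{flux}. Then $\Delta\xi=s^{1-d}f'$.

\subsection{A trapped neck in Minkowski space}

We use coordinates $(t,z,y)$ on Minkowski space.

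\begin{lemma}\label{neck}
Let $O$ range over a compact set of proper orthochronous Lorentz transformations. There are smooth immersed trapped cylinders $M_O$ whose two ends have the following form for $s\ge s_0$.
\begin{itemize}
\item[(i)] The first end is a radial graph, independent of $O$. For constants $c_1>0$ and $c_2$, its flux satisfies
\[
|f-(c_1,c_2)|+s|f'|\le Cs^{-1/2},\qquad m(sf')\ge cs^{-1/2}.
\]
\item[(ii)] The second end is $p_0+O\{(Q(|y|),0,y)\}$. The point $p_0$ and the function $Q$ are independent of $O$, and
\[
|Q|\le C\log s,\qquad|Q'|+s|Q''|\le Cs^{1-d},\qquad-\Delta Q\ge cs^{-d-1/2}.
\]
\end{itemize}
The size, curvature and margin of the remaining compact part are controlled uniformly in $O$.
\end{lemma}

\begin{proof}
\emph{The neck.} Start with the minimal catenoid $t=0$, $dz/ds=\pm(s^{2d-2}-1)^{-1/2}$, $s\ge1$. If $l$ is arc length along its profile, then $s_l^2=1-s^{2-2d}$ and $s_{ll}=(d-1)s^{1-2d}$.

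Define $v(s)$ by $v'=-s^{1-d}(2-s^{-1/2})$. Its Laplacian on the catenoid is
\[
\Delta_{\rm cat}v=-s^{1-d}\big[\tfrac12s^{-3/2}s_l^2+(2-s^{-1/2})s_{ll}\big]\le-cs^{-d-1/2}.
\]
The gradient of $v$ is $O(s^{1-d})$. Its Hessian and the curvature of the catenoid are $O(s^{-d})$. So the surface $t=\lambda v$ has
\[
H=\lambda(\Delta_{\rm cat}v)\,\partial_t+O(\lambda^2s^{1-2d}).
\]
Since $2d-1>d+\frac12$, it is trapped for small $\lambda>0$.

The fluxes of its ends are $\big(-\lambda(2-s^{-1/2}),\,\pm(1-s^{2-2d})^{-1/2}\big)$. Their limits are spacelike. Boost in the $(t,z)$ plane until the limit on the upper end has positive $t$-component. This gives (i). The flux $f_-$ of the lower end obeys the same estimates, with a different limit.

\emph{Opening the lower end into a cone.} Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Replace $f_-$ by
\[
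\big(1-\chi(s/4s_*)\big)f_--h\,\partial_t,\qquad h=\gamma\,\chi(s/s_*)\,s^{d-1}.
\]
For $s_*\le s\le4s_*$, the margin of the Laplacian is at least $c(s^{-d-1/2}+s^{1-d}h')$. Since $h\le sh'$, the error in \eqref{pert} is at most
\[
Cs^{1-2d}+C(\gamma+s^{1-d})\,s^{1-d}h' .
\]
For $s\ge4s_*$, the margin is at least $c\gamma/s$ up to errors $O(\gamma^2/s+s^{-d})$.

So the surface stays trapped if we take $\gamma$ small and then $s_*$ large. For $s\ge8s_*$ it is the cone $p_0+(-\gamma|y|,0,y)$, for some apex $p_0$.

\emph{Turning the cone.} The cone is trapped and invariant under dilations about $p_0$. Replace it by
\[
p_0+\mathcal O(\log|y|)\,(-\gamma|y|,0,y),
\]
where $\mathcal O$ is a path from the identity to $O$ with small first and second derivatives. After a dilation and a Lorentz transformation, each dyadic annulus of this surface is $C^2$-close to a fixed annulus of the cone. So it is trapped. By compactness, the turn can be completed before a radius $s_{**}$ independent of $O$.

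\emph{Flattening the cone.} Choose a smooth function $k$ with $k'>0$, equal to $s^{d-1}$ for $s\le1$ and to $2-s^{-1/2}$ for $s\ge2$. Define $Q_1$ by $Q_1(0)=0$ and $Q_1'=-\gamma ks^{1-d}$. Then $-\Delta Q_1=\gamma k's^{1-d}$, and the error in \eqref{pert} is at most $C\gamma$ times this. So the graph of $Q_1$ is trapped for small $\gamma$. It agrees with the cone for $s\le1$. Continuing the turned cone by $Q(s)=s_{**}Q_1(s/s_{**})$ gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{glue}}

Set
\[
b=\Lambda^{-9},\qquad\delta=b^{d-1/4},\qquad a=b\delta,\qquad\delta'=a^{2/5}.
\]
The necks have size $a$. Their effect is spread over a radius of order $\delta$ on $Z$, and of order $\delta'$ on the anchors. Fix smooth nonincreasing cutoffs as follows. The function $\kappa_1$ equals $1$ on $[0,1]$, has $\kappa_1'<0$ on $(1,4)$, and vanishes beyond $4$. The function $\kappa_2$ equals $1$ on $[0,2]$ and vanishes beyond $3$.

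\emph{Displacing $Z$.} Choose a maximal subset of $B$ which is $\delta/2$-separated along $Z$. Beside each of its points place a partner at distance $\vartheta\delta$, where $\vartheta$ is a small constant. Call all these points \emph{centres}. There are at most $C\delta^{-d}$ of them, and the balls of radius $4\delta$ about them have bounded overlap.

Use one frame and one system of coordinates for each pair, and read the flux $f$ of Lemma \ref{neck} as a vector in the span of $V$ and $X$. About the first centre define a radial field which vanishes for $s\ge4\delta$ and, for $s\ge s_0a$, satisfies
\[
\xi'=(a/s)^{d-1}\big[\kappa_1(s/\delta)\,(f(s/a)-c_2X)+\kappa_2(s/\delta)\,c_2X\big].
\]
About the partner use the mirror image $X\mapsto-X$. For $s\le\delta$ this field is, up to a constant, the first end of the neck scaled by $a$. Its Laplacian is
\begin{equation}\label{three}
\Delta\xi=(a/s)^{d-1}\left[\frac{\kappa_1f'}{a}+\frac{\kappa_1'}{\delta}(f-c_2X)+\frac{\kappa_2'}{\delta}\,c_2X\right].
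\end{equation}

The first term is past timelike or zero, by (i). So is the second, because $\kappa_1'\le0$ and $f-c_2X=c_1V+O(b^{1/2})$ on its support.

The third terms of the two partners cancel up to $O(\vartheta b^{d-1}/\delta)$. They are supported where the second term of \eqref{three} has margin at least $cb^{d-1}/\delta$, which absorbs them if $\vartheta$ is small.

Displace $Z$ by the sum of all these fields, again written $\xi$. Let $s$ now be the distance to the nearest centre, replaced by $\delta$ when it is larger. We consider $s\ge s_1a$, where $s_1$ is a large constant. The total displacement is $O(\delta)$, so the error in \eqref{pert} is at most
\begin{equation}\label{err}
C\big[(a/s)^{d-1}+\Lambda\delta\big]\frac{(a/s)^{d-1}}{s}+C\Lambda\delta .
\end{equation}
There are two cases.
\begin{itemize}
\item If $s<\delta$, the first term of \eqref{three} gives
\[
m(\Delta\xi)\ge c\,\frac{(a/s)^{d-1/2}}{s}\ge cb^{-1/4}=c\Lambda^{9/4}.
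\]
This dominates $|H_0|\le C\Lambda$. The ratio of \eqref{err} to it is at most $C(s_1^{-1/2}+\Lambda\delta b^{-1/2})$, which is small.
\item If $s=\delta$, the point is not in $B$, so $m(H_0)\ge1/\Lambda$. Also $m(\Delta\xi)\ge0$, and \eqref{err} is $O(\Lambda^{-9/4})$.
\end{itemize}
The displaced surface is therefore trapped outside the discs $s<s_1a$.

\emph{Inserting the necks.} Fill each disc with the compact part of $aM_O$, or of its mirror image, by means of the map
\[
(t,z,y)\mapsto x_0(y)+\xi_{\rm other}(y)+\mathrm{const}+tV+zX .
\]
Here $y$ is measured from the centre, and $\xi_{\rm other}$ is the sum of the fields of the other centres. The constant is chosen so that the first end agrees exactly with the displaced surface.

Near this centre $\xi_{\rm other}$ has first derivatives $O(b^{d-1})$ and second derivatives $O(b^{d-1}/\delta)$. In units of $a$, the map therefore tends in $C^2$ to a linear isometry as $\Lambda\to\infty$. So the inserted part is trapped.

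The image $x'$ of $ap_0$ does not depend on $O$ and lies within $C\delta$ of $B$. Take an anchor at $x'$, with frame $(V',X',e_i')$. Choose $O$ to carry the frame of the neck to this frame, up to $O(\delta)$, reversing $X'$ if the orientations require it. These transformations lie in a fixed compact set.

\emph{Displacing the anchors.} Displace the anchor, in its own coordinates, by
\[
\xi=\kappa_2(s/\delta')\,a\,Q(s/a)\,V',\qquad s\ge s_1a .
\]
For $s\le2\delta'$, Lemma \ref{neck}(ii) gives $m(\Delta\xi)\ge c(a/s)^{d-1/2}/s$. The errors in \eqref{pert} that contain derivatives of $\xi$ are at most $C(s_1^{-1/2}+\Lambda a^{1/10})$ times this, and $\Lambda a^{1/10}\to0$. The remaining error is $O(\Lambda a\log(1/a))$, which is much less than $m(H_0)\ge1/\Lambda$.

For $2\delta'\le s\le3\delta'$, the whole change in $H$ is $O(a^{1/5}\log(1/a))$, again much less than $1/\Lambda$. So the displaced anchor is trapped.

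Consider the annulus $s_1a\le s\le2s_1a$, in units of $a$. There the displaced anchor and the inserted neck both tend in $C^2$ to the second end of $M_O$. Interpolating between them with a fixed cutoff therefore preserves trapping.

We use a separate copy of an anchor for each centre. The result is a connected sum of spheres, and hence a smooth immersed trapped sphere. It agrees with $Z$ except within $C\delta<1/\Lambda$ of $B$. Its area is at most $C\delta^{-d}A\le\Lambda^{9d^2}A$. \qed

\end{document}
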